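\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{An elementary proof of the entropic Caffarelli theorem\\ via dilation and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi and Pooladian obtained sharp Hessian bounds for the potentials of entropic optimal transport, which yield Caffarelli's contraction theorem in the limit. The short proofs of these bounds leave the difficult step to the Brascamp--Lieb or the Pr\'ekopa--Leindler inequality. We give a short proof that needs neither, and uses only H\"older's inequality and affine changes of variables. A dilation proves the key estimate up to a finite constant $K$, and a rotation of two independent copies shows that $K\le\sqrt K$. The lower Hessian bound then follows from the upper bound in one line.
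\end{abstract}

\section{Introduction}

Caffarelli~\cite{Caf00} discovered that curvature bounds on two densities control the optimal transport map between them.

\begin{theorem}[Caffarelli]\label{thm:caf}
Suppose that $P=e^{-V}$ and $Q=e^{-W}$ are probability measures on $\R^d$ with finite second moments which satisfy Assumption~\ref{as:reg} below. If $\nabla^2V\preceq\beta_VI$ and $\nabla^2W\succeq\alpha_WI\succ0$, then the optimal transport map from $P$ to $Q$ has Lipschitz constant at most $\sqrt{\beta_V/\alpha_W}$.
\end{theorem}

The original argument works with the Monge--Amp\`ere equation. Fathi, Gozlan, and Prod'homme \cite{FGP20} found a route through entropic regularization, based on Pr\'ekopa's theorem~\cite{Pre73}. Chewi and Pooladian~\cite{CP23} then determined the sharp Hessian bounds at every level $\eps>0$ of regularization. Their result, Theorem~\ref{thm:main} below, is the subject of this paper. They prove it by writing the Hessians as covariance matrices and applying the Brascamp--Lieb~\cite{BL76} and Cram\'er--Rao inequalities.

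The simplest approach we know, and the closest to ours, is that of Gozlan and Sylvestre~\cite{GS25}. They show that the log-Laplace transform exchanges smoothness and strong convexity, with one direction coming from H\"older's inequality and the other from the Pr\'ekopa--Leindler inequality. In other directions, Conforti~\cite{Con24} obtains such estimates under weaker convexity assumptions by coupling diffusions, and Gozlan~\cite{Goz26} recently proved Theorem~\ref{thm:caf} through convex-order projections, without treating $\eps>0$.

In \cite{FGP20,CP23,GS25}, the difficulty sits inside an imported inequality of Brunn--Minkowski type. The usual proofs of these inequalities solve an elliptic equation, construct a transport map, or combine a one-dimensional argument with induction on the dimension. Our contribution is to remove this input. In its place we prove Lemma~\ref{lem:key}, by two linear changes of variables. The argument works in all dimensions at once, and it needs no integration by parts and no approximation of nonsmooth densities. The Cram\'er--Rao inequality and the covariance formulas are not used either, and one argument gives both halves of the theorem. The complete proof, from the equations that define the potentials, consists of Lemmas~\ref{lem:key} and~\ref{lem:dual} and the few lines after Theorem~\ref{thm:main}.

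The outer structure of the proof is borrowed. Lemma~\ref{lem:dual} is the quadratic case of the duality in~\cite{GS25}, and the inequality~\eqref{eq:fixed} that closes the argument is from~\cite{CP23}. Rotating two independent copies is a trick of Brascamp and Lieb~\cite{BL75}, familiar also from Lieb's work on Gaussian extremizers~\cite{Lie90}. Cordero-Erausquin, Livshyts, and Rotem~\cite[Section~7]{CLR26} use it to produce the same even conditional measures as we do, and then apply the Brascamp--Lieb inequality to them. We instead apply the very estimate being proved, so that its constant improves itself, much as in the tensor power trick. The statement of Lemma~\ref{lem:key} is classical, but we have not seen this proof of it.

Section~\ref{sec:matrices} shows that the same lemmas handle matrix-valued curvature bounds.

\section{Background}

\subsection{Assumptions}

We identify measures with their densities and work under the hypotheses of~\cite{CP23}.

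\begin{assumption}\label{as:reg}
The ordered pair $(P,Q)$ of probability measures is \emph{regular} if $P=e^{-V}$ with $V\in C^2(\R^d)$, and $Q=e^{-W}$ with $W$ of class $C^2$ on an open convex set $\Omega_Q$ and $W=+\infty$ elsewhere.
\end{assumption}

We write $\Omega_P$ for the interior of the support of $P$. All functions below are Borel. A function $G:\R^d\to\R\cup\{+\infty\}$ is \emph{$a$-convex} if $G-\frac a2\norm\cdot^2$ is convex. A function $F:\R^d\to\R$ is \emph{$b$-smooth} if $\frac b2\norm\cdot^2-F$ is convex. For $C^2$ functions, these conditions read $\nabla^2G\succeq aI$ and $\nabla^2F\preceq bI$.

\subsection{Optimal transport and its entropic regularization}

Let $P$ and $Q$ have densities and finite second moments. Among their couplings $\pi$, the cost $\int\frac12\norm{x-y}^2\dd\pi$ is minimized by the law of $(X,\nabla\phi_0(X))$, where $X\sim P$ and $\phi_0$ is a convex function called the \emph{Brenier potential}~\cite{Vil03}. If we add $\eps D_{\rm KL}(\pi\,\|\,P\otimes Q)$ to the cost, with $\eps>0$, the minimizer becomes
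\[
\pi_\eps(\mathrm dx,\mathrm dy)=\exp\Bigl(\frac{\ip xy-\phi_\eps(x)-\psi_\eps(y)}\eps\Bigr)\,P(\mathrm dx)\,Q(\mathrm dy)\,;
\]
see~\cite{NW22}. In terms of the log-Laplace transform
\[
\cL G(x):=\eps\log\int\exp\Bigl(\frac{\ip xy-G(y)}\eps\Bigr)\dd y\,,
\]
the marginal constraints on $\pi_\eps$ are the equations
\begin{equation}\label{eq:system}
\phi_\eps=\cL(\psi_\eps+\eps W)\,,\qquad \psi_\eps=\cL(\phi_\eps+\eps V)\,.
\end{equation}
By \emph{entropic Brenier potentials} we mean functions $\phi_\eps,\psi_\eps:\R^d\to\R\cup\{+\infty\}$ that satisfy~\eqref{eq:system} everywhere and are finite $P$-a.e.\ and $Q$-a.e., respectively. Our estimates hold for any such pair, with no moment assumption. Note that exchanging $P$ and $Q$ exchanges $\phi_\eps$ and $\psi_\eps$.

H\"older's inequality says that
\begin{equation}\label{eq:holder}
y\mapsto\log\int e^{u(y,z)}\dd z\quad\text{is convex whenever every }u(\cdot,z)\text{ is convex}\,.
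\end{equation}
Hence $\phi_\eps$ and $\psi_\eps$ are convex. Being finite almost everywhere on the open convex set $\Omega_P$, the function $\phi_\eps$ is finite on all of $\Omega_P$. It is also $C^\infty$ there, as is any log-Laplace transform on an open set where it is finite.

\subsection{Laplace transform inequalities}

The first lemma carries the whole difficulty of the theorem.

\begin{lemma}\label{lem:key}
Let $a>0$, and let the random vector $Y$ in $\R^d$ have density $e^{-G}$, where $G$ is $a$-convex. Then
\[
\E e^{\ip hY}\;\E e^{-\ip hY}\le e^{\norm h^2/a}\qquad\text{for all }h\in\R^d\,.
\]
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ and put $c:=1/(a(1-t^2))$. Let $K\in[1,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:K}
\E e^{\ip hY}\le K e^{c\norm h^2/2}
\end{equation}
for all $h$ and all $Y$ as in the statement for which $G$ is \emph{even}.

\textbf{Dilation.} If $G$ is even, then the even convex function $G-\frac a2\norm\cdot^2$ is no larger at $ty\in[-y,y]$ than at $y$. That is, $G(y)\ge G(ty)+\norm y^2/(2c)$. Since $\ip hy\le c\norm h^2/2+\norm y^2/(2c)$, we get
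\[
\int e^{\ip hy-G(y)}\dd y\le e^{c\norm h^2/2}\int e^{-G(ty)}\dd y=t^{-d}\,e^{c\norm h^2/2}\,.
\]
Thus $K\le t^{-d}<\infty$.

\textbf{Rotation.} Now let $G$ be any $a$-convex function as in the statement, and let $Y'$ be an independent copy of $Y$. Set $S:=(Y+Y')/\sqrt2$ and $Z:=(Y-Y')/\sqrt2$. Given $S=s$, the density of $Z$ is proportional to $e^{-G_s}$, where
\[
G_s(z):=G\Bigl(\frac{s+z}{\sqrt2}\Bigr)+G\Bigl(\frac{s-z}{\sqrt2}\Bigr)\,.
\]
This function is even, and it is $a$-convex because each summand is $\frac a2$-convex in $z$. So~\eqref{eq:K} applies to the conditional law of $Z$, and
\begin{equation}\label{eq:rot}
\E e^{\ip hY}\;\E e^{-\ip hY}=\E\,\E\bigl[e^{\ip{\sqrt2h}Z}\bigm|S\bigr]\le Ke^{c\norm h^2}\,.
\end{equation}

When $G$ is even, the two factors on the left are equal, so~\eqref{eq:K} holds with $\sqrt K$ in place of $K$. Therefore $K\le\sqrt K$, and since $K$ is finite, $K=1$. Letting $t\searrow0$ in~\eqref{eq:rot} completes the proof.
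\end{proof}

\begin{lemma}\label{lem:dual}
Let $a,b>0$.
\begin{enumerate}
\item If $G$ is $a$-convex and $\cL G$ is real-valued, then $\cL G$ is $a^{-1}$-smooth.
\item If $F$ is $b$-smooth, then $\cL F$ is $b^{-1}$-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, fix $x$ and let $Y$ have density proportional to $e^{(\ip xy-G(y))/\eps}$. Lemma~\ref{lem:key}, with $a/\eps$ and $h/\eps$ in place of $a$ and $h$, gives
\[
\cL G(x+h)+\cL G(x-h)-2\,\cL G(x)=\eps\log\bigl(\E e^{\ip hY/\eps}\;\E e^{-\ip hY/\eps}\bigr)\le\norm h^2/a\,.
\]
Letting $h\to0$ yields $\nabla^2\cL G(x)\preceq a^{-1}I$.

For the second claim, the function $u:=\frac b2\norm\cdot^2-F$ is convex, and completing the square gives
\[
\cL F(y)-\frac{\norm y^2}{2b}=\eps\log\int\exp\Bigl(\frac{u(z+y/b)-\frac b2\norm z^2}\eps\Bigr)\dd z\,.
\]
The right-hand side is convex in $y$ by~\eqref{eq:holder}.
\end{proof}

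\section{Main theorem}

\begin{theorem}[Chewi--Pooladian~\cite{CP23}]\label{thm:main}
Fix $\eps>0$, and let $(\phi_\eps,\psi_\eps)$ be entropic Brenier potentials for $P=e^{-V}$ and $Q=e^{-W}$.
\begin{enumerate}
\item If $(P,Q)$ is regular, $\nabla^2V\preceq\beta_VI$, and $\nabla^2W\succeq\alpha_WI\succ0$, then
\[
\nabla^2\phi_\eps\preceq\frac12\Bigl(\sqrt{4\beta_V/\alpha_W+\eps^2\beta_V^2}-\eps\beta_V\Bigr)\,I\qquad\text{on }\R^d\,.
\]
\item If $(Q,P)$ is regular, $\nabla^2V\succeq\alpha_VI\succ0$, and $\nabla^2W\preceq\beta_WI$, then
\[
\nabla^2\phi_\eps\succeq\frac12\Bigl(\sqrt{4\alpha_V/\beta_W+\eps^2\alpha_V^2}-\eps\alpha_V\Bigr)\,I\qquad\text{on }\Omega_P\,.
\]
\end{enumerate}
\end{theorem}

Isotropic Gaussians attain these bounds~\cite{CP23}.

\begin{proof}
\textbf{Upper bound.} Write $\alpha=\alpha_W$ and $\beta=\beta_V$. Here $\beta>0$, since $e^{-V}$ is not integrable when $V$ is concave. The function $\phi_\eps$ is real-valued because $\Omega_P=\R^d$. Applying Lemma~\ref{lem:dual} to~\eqref{eq:system}, we have for all $m,\ell\ge0$ that
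\begin{align}
\psi_\eps\text{ is $m$-convex}&\implies\phi_\eps\text{ is $(m+\eps\alpha)^{-1}$-smooth}\,,\label{eq:up}\\
\phi_\eps\text{ is $\ell$-smooth}&\implies\psi_\eps\text{ is $(\ell+\eps\beta)^{-1}$-convex}\,.\label{eq:down}
\end{align}
By~\eqref{eq:up} with $m=0$, the number $L:=\sup_x\lambda_{\max}(\nabla^2\phi_\eps(x))\ge0$ is finite. Using~\eqref{eq:down} with $\ell=L$ and then~\eqref{eq:up},
\begin{equation}\label{eq:fixed}
L\le\bigl((L+\eps\beta)^{-1}+\eps\alpha\bigr)^{-1}\,,\qquad\text{that is,}\qquad L\,(L+\eps\beta)\le\beta/\alpha\,.
\end{equation}
So $L$ is at most the positive root $L_\eps:=\frac12(\sqrt{4\beta/\alpha+\eps^2\beta^2}-\eps\beta)$ of $\ell\,(\ell+\eps\beta)=\beta/\alpha$.

\textbf{Lower bound.} In the same setting, \eqref{eq:down} with $\ell=L_\eps$ shows that $\psi_\eps$ is $m$-convex for
\[
m=\frac1{L_\eps+\eps\beta}=\frac\alpha\beta\,L_\eps=\frac12\Bigl(\sqrt{4\alpha/\beta+\eps^2\alpha^2}-\eps\alpha\Bigr)\,.
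\]
Exchanging $P$ and $Q$, so that $\alpha=\alpha_V$ and $\beta=\beta_W$, turns this into the second assertion.
\end{proof}

Caffarelli's theorem follows by the limiting argument of~\cite{CP23}.

\begin{proof}[Proof of Theorem~\ref{thm:caf}]
By~\cite[Theorem~1.1]{NW22}, suitably normalized potentials $\phi_{\eps_k}$ converge in $L^1(P)$ to a Brenier potential $\phi_0$ along some sequence $\eps_k\searrow0$. Along a subsequence they converge almost everywhere. Finite convex functions that have finite limits on a dense subset of $\R^d$ converge everywhere to a finite convex function~\cite[Theorem~10.8]{Roc70}, which here must be $\phi_0$. Since $L_\eps\le\sqrt{\beta_V/\alpha_W}$, the function $\phi_0$ is both convex and $\sqrt{\beta_V/\alpha_W}$-smooth. Its gradient is therefore Lipschitz with this constant.
\end{proof}

\begin{remark}
Chewi and Pooladian prove their two bounds separately, and remark that they know no way to pass from the upper bound to the lower one when $\eps>0$. The implication~\eqref{eq:down} provides such a passage. Their Cram\'er--Rao step could be used in the same way.
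\end{remark}

\begin{remark}
Any proof of Theorem~\ref{thm:main} must establish something like Lemma~\ref{lem:key}, because the theorem implies its infinitesimal form, $\cov_{Y\sim Q}(Y)\preceq\alpha_W^{-1}I$. Indeed, take $\eps=1$, $P=\mathcal N(0,\beta^{-1}I)$, and $(X,Y)\sim\pi_1$. Differentiating~\eqref{eq:system} gives $\E[Y\mid X]=\nabla\phi_1(X)$ and $\cov(Y\mid X)=\nabla^2\phi_1(X)$. The theorem gives $0\preceq\nabla^2\phi_1\preceq\alpha_W^{-1}I$, so the law of total variance yields $\cov(Y)\preceq(\alpha_W^{-1}+d\,\alpha_W^{-2}\beta^{-1})\,I$. Now let $\beta\to\infty$.
\end{remark}

\section{A generalization to positive definite matrices}\label{sec:matrices}

Chewi and Pooladian also bound $\nabla^2\phi_0$ when the curvature assumptions are given by commuting matrices, and Gozlan and Sylvestre~\cite{GS25} removed the commutativity. Both results follow from Lemma~\ref{lem:dual} by iterating a matrix Riccati map. Such iterations are known in this context (see~\cite[Section~5.5.4]{DJ26}), and we include the argument only to show that no further tool is needed.

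\begin{theorem}\label{thm:matrix}
Let $(P,Q)$ be regular, with $\nabla^2V\preceq A^{-1}$ and $\nabla^2W\succeq B^{-1}$ for positive definite matrices $A$ and $B$. Then, for every $\eps>0$,
\[
\nabla^2\phi_\eps\preceq A^{-1/2}\Bigl(A^{1/2}BA^{1/2}+\frac{\eps^2}4\,I\Bigr)^{1/2}A^{-1/2}-\frac\eps2\,A^{-1}\qquad\text{on }\R^d\,.
\]
\end{theorem}

\begin{proof}
For $N\succ0$, the functions $\cL(G\circ N^{-1/2})$ and $(\cL G)\circ N^{1/2}$ differ by a constant. Hence Lemma~\ref{lem:dual} remains true when $a$ and $b$ are positive definite matrices, with $\ip\cdot{a\,\cdot}$ in place of $a\norm\cdot^2$. As in~\eqref{eq:up} and~\eqref{eq:down}, we obtain $\nabla^2\phi_\eps\preceq B/\eps$, and for every constant matrix $M\succeq0$,
\[
\nabla^2\phi_\eps\preceq M\implies\nabla^2\phi_\eps\preceq R(M):=\bigl((M+\eps A^{-1})^{-1}+\eps B^{-1}\bigr)^{-1}\,.
\]
The map $R$ is continuous and order-preserving, and $0\prec R(M)\preceq B/\eps$. Its iterates starting from $B/\eps$ therefore decrease to a fixed point $M\succ0$, which still bounds $\nabla^2\phi_\eps$. The fixed point equation reads
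\[
\eps B^{-1}=M^{-1}-(M+\eps A^{-1})^{-1}=\eps\,M^{-1}A^{-1}(M+\eps A^{-1})^{-1}\,,
\]
so $B=MAM+\eps M$. Equivalently, $(A^{1/2}MA^{1/2}+\frac\eps2I)^2=A^{1/2}BA^{1/2}+\frac{\eps^2}4I$. Taking positive square roots identifies $M$ with the stated matrix.
\end{proof}

When $P$ has a finite second moment, we may let $\eps\searrow0$ as before. This gives $\nabla^2\phi_0\preceq A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2}$ in the sense of distributions. For commuting $A$ and $B$, the bound equals $A^{-1/2}B^{1/2}$.

\section{Discussion}

The entropic Caffarelli theorem can be proved without any prior inequality of Brunn--Minkowski type. It suffices to have the dimension-dependent bound $K\le t^{-d}$, because the rotation replaces $K$ by $\sqrt K$ while conditioning keeps us in the same class of measures on $\R^d$. Differentiability of $V$ and $W$ served only to state the hypotheses, and the proof applies unchanged to any $\beta_V$-smooth $V$ and $\alpha_W$-convex $W$.

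Our argument uses the invariance of $\norm y^2+\norm{y'}^2$ under rotation of the pair $(y,y')$. As written, it does not cover the general moduli of convexity in~\cite{GS25} or the weakly convex potentials in~\cite{Con24}.

\end{document}
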